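\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
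\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Permutons and $\tau$-tilting theory for preprojective categories of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rock and Thomas attached to each permuton an ideal in the continuous preprojective category $\Lambda$ of a bounded open interval, and proved that it satisfies an analogue of $\tau$-rigidity.
We prove a continuous version of Mizuno's whole classification.
Permutons are in bijection with the maximal rigid sets of decorous modules.
Modulo the modules on which all loops vanish, they are also in bijection with the support $\tau$-tilting subcategories, with the torsion pairs of almost finitely generated modules, and with the definable torsion classes of arbitrary modules.
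Inclusion of torsion classes makes the set of permutons a complete lattice, which contains the weak order of every symmetric group as a sublattice.
Along the way, we determine all morphisms between sheet modules and disprove the conjecture of Rock and Thomas about them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and goal}
Let $\Pi$ be the preprojective algebra of type $A_{n-1}$.
Mizuno \cite{Miz} showed that the ideals $I_w\subseteq\Pi$, for $w\in\Sym_n$, are exactly the basic support $\tau$-tilting modules, and that $w\mapsto\Fac I_w$ is an order reversing bijection from the weak order to the torsion classes.
The lattice theory of this bijection is developed in \cite{IRRT}.

Rock and Thomas \cite{RT} replaced the Dynkin diagram by the interval $(0,1)$.
The resulting category $\Lambda$ has a representable projective $P_a$ for each $a\in(0,1)$.
A permuton $\mu$ determines submodules $D_\mu^a\subseteq P_a$, whose sum is the \emph{permuton ideal} $I_\mu$.
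Writing $U_\mu^a=P_a/D_\mu^a$, they prove that
\begin{equation}\label{eq:RT}
\Hom(D_\mu^a,U_\mu^b)=0\qquad\text{for all }a,b\in(0,1)
\end{equation}
\cite[Theorem 10.1]{RT}.
This is an analogue of $\tau$-rigidity, with $U_\mu^b$ standing in for $\tau D_\mu^b$.
It leaves open whether $I_\mu$ is $\tau$-tilting in any sense, whether there are other rigid objects, and what the torsion classes are.
Our goal is to answer these questions.

One new feature of the continuous setting has to be taken into account.
Call a module \emph{almost zero} if all loops of positive length act on it as zero.
These are the modules which are not deep in the sense of \cite{RT}.
They already contain more torsion classes than there are permutons, so a classification by permutons must disregard them.
We do this using the language of almost ring theory \cite{GR}, whose relation to persistence modules is explained in \cite{KZ}; see also \cite{BP}.
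The role of the finite-dimensional modules is played by the category $\cA$ of \emph{almost finitely generated} modules.
It contains every submodule and quotient module of every $P_a$.

To our knowledge, \eqref{eq:RT} is the strongest earlier result on $\tau$-tilting theory for $\Lambda$.
Tilting subcategories and certain torsion classes for continuous quivers of type $A$, which are hereditary, are studied in \cite{LLZ}.

\subsection{Organization and Contributions}
Our main result is the following.

\begin{thm}[Theorems~\ref{thm:rigid}, \ref{thm:torsion} and~\ref{thm:tautilting}]\label{thm:main}
There are bijections between:
\begin{enumerate}
\item permutons;
\item maximal sets of decorous submodules of representable projectives which satisfy the vanishing condition in \eqref{eq:RT};
\item support $\tau$-tilting subcategories of $\cA$;
\item torsion pairs in $\cA$ whose torsion class contains the almost zero modules;
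\item torsion classes in $\Mod\Lambda$ which contain the almost zero modules and are closed under pure submodules.
\end{enumerate}
The classes in {\rm(5)} are all definable.
\end{thm}

In Section~\ref{sec:recollections} we fix notation.
In Section~\ref{sec:sheets} we describe every morphism between two sheet modules.
This has the following consequences.

\begin{thm}[Corollary~\ref{cor:quasiconvex} and Theorem~\ref{thm:counterexample}]
Let $D_f$ and $U_g$ be the decorous submodule and quotient module with boundary functions $f$ and $g$.
Then $\Hom(D_f,U_g)=0$ if and only if $g-f$ is quasiconvex.
For suitable $f$ and $g$, there is a morphism $D_f\to U_g$ which is not a finite sum of multi-elementary morphisms.
Thus the conjecture in \cite[Section 5]{RT} is false.
\end{thm}

In Section~\ref{sec:rigid} we deduce the bijection between (1) and (2).
In Section~\ref{sec:approx} we approximate decorous modules by finitely presented ones, for which $U_f$ really is the dual of the transpose of $D_f$.
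In Section~\ref{sec:tilting} we combine this with Mizuno's theorem to prove the central step.
It is the analogue of the equality $\Fac M={}^\perp(\tau M)$ which characterizes $\tau$-tilting modules \cite{AIR}.
Let $\cT_\mu$ be the class of modules which are generated by $I_\mu$ up to an almost zero quotient.

\begin{thm}[Theorem~\ref{thm:key}]
The class $\cT_\mu$ is a definable torsion class.
A module $M\in\cA$ belongs to $\cT_\mu$ if and only if $\Hom(M,U_\mu^a)=0$ for all $a$.
\end{thm}

In Section~\ref{sec:torsion} we classify torsion classes.
In Section~\ref{sec:taurigid} we define $\tau$-rigidity for arbitrary modules in $\cA$, using $\Ext^1$, and show that permuton ideals account for all examples.

\begin{thm}[Theorems~\ref{thm:extproj} and~\ref{thm:tautilting}]
A module in $\cA$ is $\tau$-rigid if and only if, for some permuton $\mu$, it is a limit in the interleaving distance of finite direct sums of the modules $D_\mu^a$.
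\end{thm}

In Section~\ref{sec:weak} we describe the order given by inclusion of torsion classes.

\begin{thm}[Theorem~\ref{thm:weak}]
We have $\cT_\nu\subseteq\cT_\mu$ if and only if the function
\[x\mapsto\nu([0,x]\times[0,b])-\mu([0,x]\times[0,a])\]
is quasiconvex for all $a,b\in(0,1)$.
With this order, permutons form a complete lattice.
For each $n$, the weak order on $\Sym_n$ is a sublattice.
\end{thm}

In Section~\ref{sec:sharp} we show that Theorem~\ref{thm:main} is false without its qualifications.
In particular, there are torsion classes which contain the almost zero modules and are not closed under pure submodules.
We do not classify these, nor do we treat $\tau$-rigid modules outside $\cA$.

\section{Recollections on the preprojective category}\label{sec:recollections}
This section collects what we need from \cite{RT}.
Throughout, $\Bbbk$ is an algebraically closed field and $\Mod\Lambda$ is the category of $\Bbbk$-linear functors from $\Lambda$ to vector spaces.

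\subsection{Paths and loops}
The objects of $\Lambda$ are the points of $(0,1)$.
Put
\[u_a(x)=|x-a|,\qquad v_a(x)=\min(a+x,\,2-a-x).\]
There is one path from $a$ to $x$ of each length $\ell\geq u_a(x)$, and composition adds lengths.
The paths with $\ell\geq v_a(x)$ factor through $0$ or $1$ and are zero.
The others form a basis of $P_a(x)=\Hom_\Lambda(a,x)$.\footnote{This follows from \cite[Definition 3.1]{RT} and is the description used in \cite[Section 7]{RT}. In the formula displayed in \cite[Section 3.2]{RT}, $\boldsymbol{\ell}_{xy}$ should read $2\boldsymbol{\ell}_{xy}$.}
We write $\alpha_{yx}$ for the shortest path from $x$ to $y$, in either direction.
By convention $P_0=P_1=0$, and $M(0)=M(1)=0$ for every module $M$.

Let $t^s$ denote the loop of length $s$ at any object; on a module it acts as the push up endomorphism of \cite{RT}.
Loops commute with all paths, so $\Lambda$ and $\Mod\Lambda$ are linear over
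\[R=\Bbbk[\,t^s\mid s\in\RR_{\geq0}\,]/(t^1).\]
Every element of $R$ is a unit times some $t^s$, so the ideals of $R$ are totally ordered.
Gaussian elimination, with a pivot of least order, gives two standard facts.
First, a finitely presented $R$-module is a finite direct sum of modules $R/(t^c)\cong t^{1-c}R$.
Second, a finitely generated submodule of an $R$-module with $G$ generators can be generated by $G$ elements.

Let $\m=\m^2$ be the maximal ideal of $R$.
A module $M$, over $R$ or over $\Lambda$, is \emph{almost zero} if $\m M=0$.
We then write $M\approx0$.
Such modules are closed under submodules, quotients, direct sums and extensions.

\subsection{Sheet modules and permuton ideals}
For $a\in(0,1)$, let $\cB_a$ be the set of $1$-Lipschitz functions $f:[0,1]\to\RR$ with $f(0)=a$ and $f(1)=1-a$.
Any such $f$ satisfies $u_a\leq f\leq v_a$.
For $f\leq g$ in $\cB_a$, the \emph{sheet module} $S(f,g)$ has at $x$ the basis $e_{x,\ell}$ with $f(x)\leq\ell<g(x)$.
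The path from $x$ to $y$ of length $r$ sends $e_{x,\ell}$ to $e_{y,\ell+r}$, which is read as zero if $\ell+r\geq g(y)$.
With $e_x=e_{x,f(x)}$, we have $S(f,g)(x)=Re_x\cong R/(t^{g(x)-f(x)})$.
In particular, a sheet module has no nonzero almost zero submodule.
We have $P_a=S(u_a,v_a)$.
Its \emph{decorous} submodules and quotient modules are
\[D_f=S(f,v_a),\qquad U_f=S(u_a,f)=P_a/D_f\qquad(f\in\cB_a).\]

A \emph{permuton} is a Borel probability measure $\mu$ on $[0,1]^2$ with uniform marginals.
Put
\[C_\mu(x,a)=\mu([0,x]\times[0,a]),\qquad f_\mu^a(x)=a+x-2C_\mu(x,a).\]
Then $f_\mu^a\in\cB_a$, and $|f_\mu^a-f_\mu^b|\leq|a-b|$.
The modules $D_\mu^a$ and $U_\mu^a$ are those defined by $f_\mu^a$, and $I_\mu=\bigoplus_aD_\mu^a$.

For $w\in\Sym_n$, the permuton $\gamma_w$ is uniform on the union of the squares $[\frac{i-1}n,\frac in]\times[\frac{w(i)-1}n,\frac{w(i)}n]$.
By \cite{HK}, for every permuton $\mu$ there are permutations $w_k$, of sizes tending to infinity, such that $C_{\gamma_{w_k}}\to C_\mu$ uniformly.

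\section{Morphisms between sheet modules}\label{sec:sheets}
Here we compute $\Hom(S,S')$ for arbitrary sheet modules $S=S(f,g)$ and $S'=S(f',g')$.
For $s\in\RR$, let
\[O_s=\{x\in(0,1)\mid\max(f(x)+s,f'(x))<\min(g(x)+s,g'(x))\}.\]

\begin{definition}
A pair $(s,B)$ is \emph{admissible} if $B$ is a connected component of $O_s$ on which $f'\leq f+s$ and $g'\leq g+s$.
We then define $\phi_{s,B}:S\to S'$ to send $e_{x,\ell}$ to $e_{x,\ell+s}$ if $x\in B$, and to $0$ otherwise.
\end{definition}

If $(s,B)$ is admissible, then $g'-f>s$ on $B$, and $g'-f=s$ at each endpoint $p$ of $B$.
Indeed, if $g'(p)-f(p)>s$ and $p\in(0,1)$, then $p\in O_s$, which is impossible.
If $p\in\{0,1\}$, then $g'(p)\leq g(p)+s=f(p)+s$.
Thus $B$ is a component of $\{g'-f>s\}$.

For fixed $s$, the next proof is the usual computation of morphisms between interval modules over a poset, as in \cite{DX}.

\begin{theorem}\label{thm:hom}
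The morphisms $S\to S'$ are exactly the sums $\sum c_{s,B}\phi_{s,B}$ over admissible pairs, with $c_{s,B}\in\Bbbk$, in which each $x$ lies in $B$ for only finitely many pairs with $c_{s,B}\neq0$.
The coefficients are unique.
\end{theorem}
\begin{proof}
Write a family of linear maps $S(x)\to S'(x)$ as $e_{x,\ell}\mapsto\sum_sc_s(x,\ell+s)e_{x,\ell+s}$.
It is a morphism if and only if its part of degree $s$ is a morphism for each $s$.
Fix $s$, and order $(0,1)\times\RR$ by $(x,\ell)\leq(y,\ell')$ if $\ell'-\ell\geq|x-y|$.
Let
\[\Sigma=\{(x,\ell)\mid f(x)+s\leq\ell<g(x)+s\},\qquad\Sigma'=\{(x,\ell)\mid f'(x)\leq\ell<g'(x)\}.\]
Extend $c_s$ by zero outside $\Sigma\cap\Sigma'$.
The part of degree $s$ is a morphism if and only if
\begin{equation}\label{eq:morphism}
c_s(\xi)=c_s(\zeta)\qquad\text{whenever }\xi\in\Sigma,\ \zeta\in\Sigma',\ \xi\leq\zeta.
\end{equation}

Let $B$ be a component of $O_s$, and let $Z_B$ be the part of $\Sigma\cap\Sigma'$ over $B$.
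Points of $Z_B$ over the same $x$ are comparable.
If $y$ is close to $x$, then some point of $Z_B$ over $x$ is comparable to one over $y$.
So \eqref{eq:morphism} forces $c_s$ to be constant on $Z_B$.
If $(s,B)$ is not admissible, this constant is zero: for suitable $x\in B$, apply \eqref{eq:morphism} with $\xi=(x,f(x)+s)\notin\Sigma'$ or with $\zeta=(x,g(x)+s)\notin\Sigma$.

Now suppose $(s,B)$ is admissible, and let $\xi,\zeta$ be as in \eqref{eq:morphism}.
Every point $(x,\ell)$ of the segment from $\xi$ to $\zeta$ satisfies $f(x)+s\leq\ell<g'(x)$.
Since $B$ is a component of $\{g'-f>s\}$, the segment lies in $Z_B$ or is disjoint from it.
So the indicator function of $Z_B$ satisfies \eqref{eq:morphism}, and $\phi_{s,B}$ is a morphism.

Finally, the elements $\phi_{s,B}(e_x)$ with $x\in B$ are distinct basis vectors.
This gives the finiteness condition and the uniqueness.
\end{proof}

A function $h$ is \emph{quasiconvex} if $h(y)\leq\max(h(x),h(z))$ whenever $x<y<z$.
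It was shown in \cite[Proposition 10.2]{RT} that $\Hom(D_f,U_g)=0$ when $g-f$ is monotone.
We can now give the exact condition.

\begin{corollary}\label{cor:quasiconvex}
Let $f\in\cB_a$ and $g\in\cB_b$.
For $S=D_f$ and $S'=U_g$, a pair $(s,(p,q))$ is admissible if and only if $g-f>s$ on $(p,q)$ and $g-f=s$ at $p$ and $q$.
Consequently, $\Hom(D_f,U_g)=0$ if and only if $g-f$ is quasiconvex.
\end{corollary}
\begin{proof}
We have seen that the condition is necessary.
Suppose it holds, and let $x\in(p,q)$. Then
\begin{align*}
f(x)+s&\geq g(p)-(x-p)\geq b-x,& g(x)&\leq f(p)+s+(x-p)\leq a+x+s,\\
f(x)+s&\geq g(q)-(q-x)\geq x-b,& g(x)&\leq f(q)+s+(q-x)\leq 2-a-x+s.
\end{align*}
So $u_b\leq f+s<g\leq v_a+s$ on $(p,q)$, and the pair is admissible.
Such a pair exists exactly when the continuous function $g-f$ is not quasiconvex.
\end{proof}

We turn to the conjecture, which says that every morphism between sheet modules is a finite sum of multi-elementary morphisms.
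We need only the following part of the definitions \cite[Proposition 5.10, Definition 5.11]{RT}.
An \emph{elementary} morphism comes with a point $y$ and an interval $B_0\ni y$, denoted $B_a(y)$ there.
It is a finite linear combination of morphisms $\phi_{s,B}$ with $y\in B\subseteq B_0$.
A \emph{multi-elementary} morphism is a possibly infinite sum of elementary morphisms whose intervals $B_0$ are pairwise disjoint.

\begin{theorem}\label{thm:counterexample}
There are $f,g\in\cB_{1/2}$ and a morphism $D_f\to U_g$ which is not a finite sum of multi-elementary morphisms.
\end{theorem}
\begin{proof}
Let $h_0(x)=\min(x,1-x)$ on $[0,1]$.
Let $h_{d+1}$ agree with $h_0$ outside $[\frac14,\frac34]$, and put
\[h_{d+1}(x)=\tfrac14+\tfrac14h_d(4x-j)\qquad\text{for }x\in[\tfrac j4,\tfrac{j+1}4],\ j=1,2.\]
We attach to $h_d$ a binary tree of depth $d$ whose nodes are pairs $(s,B)$.
The root is $(0,(0,1))$.
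For $d>0$, its two subtrees consist of the pairs $(\frac{1+s}4,\frac{j+B}4)$, for $j=1,2$, where $(s,B)$ runs over the tree of $h_{d-1}$.
For each node, $h_d>s$ on $B$ and $h_d=s$ at the endpoints of $B$.

Put $h(0)=0$ and $h(x)=2^{-d-1}h_d(2^{d+1}x-1)$ on $[2^{-d-1},2^{-d}]$, for $d\geq0$.
Rescale the trees in the same way.
Let $f=\frac12$ and $g=\frac12+h$; both lie in $\cB_{1/2}$.
By Corollary~\ref{cor:quasiconvex}, every node of every tree is admissible.
Each point lies in the intervals of only finitely many nodes.
So the sum $\phi$ of the $\phi_{s,B}$ over all nodes is a morphism.

We claim that if each node of a subtree of depth $d$ has a nonzero coefficient in at least one of $r$ multi-elementary morphisms, then $r>d$.
This is clear for $d=0$.
In general, suppose the root occurs in $\psi$, in the elementary summand with point $y$.
Any node of the subtree which occurs in $\psi$ has an interval contained in that of the root.
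It therefore occurs in the same summand, and its interval contains $y$.
The two subtrees below the root have disjoint intervals, so one of them has no node occurring in $\psi$.
The claim follows by induction.

If $\phi$ were a sum of $r$ multi-elementary morphisms, we would have $r>d$ for every $d$.
\end{proof}

\section{Permutons are the maximal rigid sets}\label{sec:rigid}
We next prove a converse to \eqref{eq:RT}.
Call a subset of $\bigcup_a\cB_a$ \emph{rigid} if $\Hom(D_f,U_g)=0$ for all $f,g$ in it.
Using functions means that we remember the projective which contains each decorous submodule.
This matters for $D_{v_a}=0$, just as the second entry of a $\tau$-rigid pair matters in \cite{AIR}.

\begin{theorem}\label{thm:rigid}
A set is rigid if and only if it is contained in $\{f_\mu^a\mid a\in(0,1)\}$ for some permuton $\mu$.
These sets are exactly the maximal rigid sets, and each of them determines $\mu$.
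\end{theorem}
\begin{proof}
A function $h$ is monotone if and only if both $h$ and $-h$ are quasiconvex.
By Corollary~\ref{cor:quasiconvex}, a set is rigid if and only if the difference of any two of its elements is monotone.
This holds for the $f_\mu^a$, since $C_\mu(x,b)-C_\mu(x,a)$ is weakly increasing in $x$ when $a\leq b$.

Conversely, take a rigid set.
If it contains $f,g\in\cB_a$, then $g-f$ is monotone and vanishes at $0$ and $1$, so $f=g$.
If it contains $f\in\cB_a$, put $C(x,a)=\frac12(a+x-f(x))$.
Also put $C(x,0)=0$ and $C(x,1)=x$.
Whenever $a<b$ and both are defined, $C(x,b)-C(x,a)$ is monotone in $x$, so it increases weakly from $0$ to $b-a$.
In particular $C$ is $1$-Lipschitz in $a$.
Extend $C$ by continuity to the closure of the set of $a$ for which it is defined, and linearly in $a$ across the gaps.
The result is continuous, has nonnegative increments on rectangles, and satisfies $C(0,a)=C(x,0)=0$, $C(1,a)=a$ and $C(x,1)=x$.
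Hence $C=C_\mu$ for a permuton $\mu$.

The last assertion follows because a rigid set meets each $\cB_a$ at most once, and $C_\mu$ determines $\mu$.
\end{proof}

\section{Approximation by finitely presented modules}\label{sec:approx}
This section sets up the tools for passing between $\Lambda$ and the finite preprojective algebras.

\subsection{Duality and interleavings}
Reversing paths identifies $\Lambda$ with $\Lambda^{\mathrm{op}}$.
So any two modules have a tensor product $M\otimes N$ over $\Lambda$.
It is an $R$-module, and $P_x\otimes N=N(x)$.
For $f\in\cB_a$ we have $1-f\in\cB_{1-a}$, and we put
\[J_f=D_{1-f},\qquad J_\mu^a=J_{f_\mu^a}.\]

For an $R$-module $V$, write $V[t^c]$ for the kernel of $t^c$ on $V$.
For $f\leq g$ in $\cB_a$, define a $\Lambda$-module by $S(f,g;V)(x)=V[t^{g(x)-f(x)}]$, where the path from $x$ to $y$ of length $r$ acts as $t^{r+g(x)-g(y)}$.
The map $e_{x,\ell}\mapsto t^{1-g(x)+\ell}$ identifies $S(f,g)$ with $S(f,g;R)$.
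Since $J_f(x)\cong R/(t^{f(x)-u_a(x)})$, evaluation at the generators gives $\Hom_R(J_f,V)\cong S(u_a,f;V)$.
Therefore
\begin{equation}\label{eq:adjunction}
\Hom_R(M\otimes J_f,V)\cong\Hom(M,S(u_a,f;V)).
\end{equation}
For $V=R$, the right side is $\Hom(M,U_f)$.

Modules $M$ and $N$ are \emph{$\e$-interleaved} if there are morphisms $M\to N$ and $N\to M$ whose two composites are $t^\e$.
The parameters add when interleavings are composed.
We often use the following observation.
If $F$ is an $R$-linear functor, $M$ and $N$ are $\e$-interleaved, and $t^s$ kills $F(M)$, then $t^{s+\e}$ kills $F(N)$.

If $f\in\cB_a$ and $g\in\cB_b$ satisfy $|f-g|\leq\delta$, then also $|v_a-v_b|\leq\delta$.
So $e_{x,\ell}\mapsto e_{x,\ell+\delta}$ defines morphisms in both directions between $D_f$ and $D_g$.
Thus $D_f$ and $D_g$ are $2\delta$-interleaved, and so are $J_f$ and $J_g$.

\subsection{Zigzag functions}
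A function in $\cB_a$ is a \emph{zigzag} if it is piecewise linear with finitely many pieces, all of slope $\pm1$.
Zigzags are uniformly dense in $\cB_a$.
We count $0$ and $1$ among the local extrema of a zigzag.

The points of $\frac1n\ZZ\cap(0,1)$ and the shortest paths between them generate a copy of the preprojective algebra $\Pi$ of type $A_{n-1}$ inside $\Lambda$.
Suppose that $a$ and the corners of a zigzag $f\in\cB_a$ lie in $\frac1n\ZZ$.
Then the $e_{x,\ell}$ with $x\in\frac1n\ZZ$ and $\ell\in f(x)+\frac2n\ZZ$ span $\Pi$-submodules $D_f^\Pi$ of $D_f$ and $U_f^\Pi$ of $U_f$.
They are a submodule of an indecomposable projective $\Pi$-module and the corresponding quotient.
Put $J_f^\Pi=D_{1-f}^\Pi$.
Sending the dual of $e_{x,\ell}$ to $e_{x,1-\ell-2/n}$ gives
\begin{equation}\label{eq:discretedual}
\Hom_\Bbbk(J_f^\Pi,\Bbbk)\cong U_f^\Pi.
\end{equation}

\begin{lemma}\label{lem:presentation}
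Let $f\in\cB_a$ be a zigzag.
Then $D_f$ has a presentation with one generator $e_p$ for each local minimum $p$, where $e_0=e_1=0$, and one relation $\alpha_{qp}e_p=\alpha_{qp'}e_{p'}$ for each local maximum $q$ between consecutive local minima $p,p'$.
When $D_f^\Pi$ is defined, it has the same presentation over $\Pi$.
\end{lemma}
\begin{proof}
Let $M$ be the module with this presentation. It maps onto $D_f$.
Fix $x$.
For $\ell\geq f(p)+|x-p|$, let $m_{p,\ell}\in M(x)$ be the image of $e_p$ under the path of length $\ell-f(p)$.
These elements span $M(x)$.

The function $p\mapsto f(p)+|x-p|$ is quasiconvex.
So, for given $\ell$, the local minima for which $m_{p,\ell}$ is defined are consecutive.
For $p<q<p'$ as in the statement,
\[\max(f(p)+|x-p|,\,f(p')+|x-p'|)=f(q)+|x-q|.\]
Hence, if $m_{p,\ell}$ and $m_{p',\ell}$ are both defined, both paths factor through $q$, and the two elements are equal.
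Thus $m_{p,\ell}=m_\ell$ does not depend on $p$.

Suppose $\ell\geq a+x$.
If $0$ is a local minimum, then $m_\ell=m_{0,\ell}=0$.
Otherwise the first local minimum $p$ has $f(p)=a-p$, and the path defining $m_{p,\ell}$ has length at least $p+x$, so it is zero.
Symmetrically, $m_\ell=0$ if $\ell\geq2-a-x$.
So $M(x)$ is spanned by the $m_\ell$ with $f(x)\leq\ell<v_a(x)$, and these map to a basis of $D_f(x)$.
Over $\Pi$ the proof is identical, with $x\in\frac1n\ZZ$ and $\ell\in f(x)+\frac2n\ZZ$.
\end{proof}

Passing from $f$ to $1-f$ exchanges minima and maxima.
So the presentation of $J_f$ is, up to sign, the transpose of the presentation of $D_f$.
In this sense $U_f=\Hom_R(J_f,R)$ is the Auslander--Reiten translate of $D_f$.
For every zigzag $f$ and every module $M$, we obtain a natural exact sequence
\begin{equation}\label{eq:fourterm}
0\to\Hom(D_f,M)\to\bigoplus_{p\text{ loc.\ min.}}M(p)\to\bigoplus_{q\text{ loc.\ max.}}M(q)\to M\otimes J_f\to0.
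\end{equation}

\subsection{Almost finitely generated modules}
Let $E$ be the injective hull of the $R$-module $R$.
For $V=R$ and $V=E$, there is no nonzero almost zero submodule of $V$, and $t^cV=V[t^{1-c}]$ for $0\leq c\leq1$.
For $V=R$, the next lemma applies to every submodule of $P_a$, and follows from \cite[Section 4]{RT}.
We also need it for $V=E$.

\begin{lemma}\label{lem:submodules}
Let $V$ be $R$ or $E$, let $Q=S(u_a,v_a;V)$, and let $N\subseteq Q$ be a submodule which is stable under $\End_R(V)$.
Then there is $f\in\cB_a$ such that
\[\m S(f,v_a;V)\subseteq N\subseteq S(f,v_a;V).\]
Moreover, $Q/N$ and $S(u_a,f;V)$ are $\e$-interleaved for every $\e>0$.
\end{lemma}
\begin{proof}
Let $c(x)=\sup(\{0\}\cup\{s\mid t^sN(x)\neq0\})$ and $f=v_a-c$.
The path $\alpha_{yx}$ acts as $t^r$ with $r=|x-y|+v_a(x)-v_a(y)$.
So $c(y)\geq c(x)-r$, which says that $f(y)\leq f(x)+|x-y|$.
Since $u_a\leq f\leq v_a$, the function $f$ extends to an element of $\cB_a$.

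We have $t^{c(x)}N(x)\approx0$, so $N(x)\subseteq V[t^{c(x)}]$.
Now let $c'<c(x)$ and $z'\in V[t^{c'}]$.
Choose $z\in N(x)$ with $t^{c'}z\neq0$.
The annihilator of $z$ is contained in that of $z'$, so some endomorphism of $V$ sends $z$ to $z'$.
For $E$ this follows from injectivity, and for $R$ it is clear.
Hence $z'\in N(x)$, which proves the inclusions.

Multiplication by $t^{c(x)}$ at $x$ gives $Q/S(f,v_a;V)\cong S(u_a,f;V)$.
The projection from $Q/N$ to this module, and $t^\e$ in the other direction, form the interleaving.
\end{proof}

\begin{definition}
A module $M$ is \emph{almost finitely generated} if, for each $\e>0$, some finitely generated submodule of $M$ contains $t^\e M$.
We write $\cA$ for the category of these modules.
\end{definition}

\begin{lemma}\label{lem:afg}
The category $\cA$ is closed under submodules, quotients and extensions.
For $M\in\cA$ and $f\in\cB_a$, we have
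\[M\otimes J_f\approx0\iff\Hom(M,U_f)\approx0\iff\Hom(M,U_f)=0.\]
\end{lemma}
\begin{proof}
Closure under quotients and extensions is immediate.
If $M$ is $\e$-interleaved with a module in $\cA$ for every $\e$, then $M\in\cA$.
So $D_f\in\cA$ by Lemma~\ref{lem:presentation}, and every submodule of $P_a$ is in $\cA$ by Lemma~\ref{lem:submodules}.
Taking extensions and quotients, every submodule of a finitely generated module is in $\cA$.
If $N\subseteq M$ and $t^\e M\subseteq M_0$ with $M_0$ finitely generated, then $N$ is $\e$-interleaved with $N\cap M_0$.
This proves closure under submodules.

The first forward implication is \eqref{eq:adjunction}.
The second holds because $U_f$ has no nonzero almost zero submodule.
Finally, suppose $\Hom(M,U_f)=0$.
Write $M_0$ as $P/K$, with $P$ a finite sum of representable projectives, and choose a finitely generated $K_0$ with $t^\e K\subseteq K_0\subseteq K$.
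Then $t^{2\e}\id_M$ factors as
\[M\xrightarrow{t^\e}P/K\xrightarrow{t^\e}P/K_0\to M.\]
The $R$-module $(P/K_0)\otimes J_f$ is finitely presented, so it embeds in a free $R$-module.
By \eqref{eq:adjunction}, the map to it from $M\otimes J_f$ is zero.
Hence $t^{2\e}$ kills $M\otimes J_f$, for every $\e>0$.
\end{proof}

\section{Permuton ideals satisfy an analogue of the $\tau$-tilting property}\label{sec:tilting}
Our aim in this section is to identify the modules generated by $I_\mu$.
For a class $\cX$ of modules, let $\tr_\cX M$ be the sum of the images of all morphisms from members of $\cX$ to $M$. Put
\[\Gen\cX=\{M\mid\tr_\cX M=M\},\qquad\langle\cX\rangle=\{M\mid M/\tr_\cX M\approx0\},\qquad\cT_\mu=\langle I_\mu\rangle.\]
Since $\m^2=\m$, the inclusion $\cX'\subseteq\langle\cX\rangle$ implies $\langle\cX'\rangle\subseteq\langle\cX\rangle$.

A \emph{torsion class} in $\Mod\Lambda$ is a class closed under quotients, extensions and direct sums.
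A class is \emph{definable} if it is closed under products, direct limits and pure submodules.
For any module $N$, the class $\{M\mid M\otimes N\approx0\}$ is a torsion class which is closed under pure submodules and contains the almost zero modules.
So if it contains $\cX$, it contains $\langle\cX\rangle$.

\begin{theorem}\label{thm:key}
For every permuton $\mu$,
\[\cT_\mu=\{M\in\Mod\Lambda\mid M\otimes J_\mu^a\approx0\text{ for all }a\in(0,1)\}.\]
This is a definable torsion class.
A module $M\in\cA$ lies in $\cT_\mu$ if and only if $\Hom(M,U_\mu^a)=0$ for all $a$.
\end{theorem}

The input from the finite case is the following result of Mizuno \cite{Miz}; see also \cite[Section 2]{IRRT}.
\emph{Every torsion class of finite-dimensional $\Pi$-modules is $\Fac I$ for some two-sided ideal $I$.}
We use it in the following form.

\begin{lemma}\label{lem:discrete}
Let $D\subseteq\Pi$ be a submodule with $\Hom(D,\Pi/D)=0$, and let $M$ be a finite-dimensional $\Pi$-module.
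If $z\in M$ is killed by every morphism $M\to\Pi/D$, then $z\in\tr_DM$.
\end{lemma}
\begin{proof}
Let $(\cT,\cF)$ be any torsion pair of finite-dimensional modules, and write $\cT=\Fac I$ as above.
As $\Pi$ is self-injective, every morphism $I\to\Pi$ is multiplication by an element of $\Pi$, so its image lies in $I$.
Thus $\tr_\cT\Pi=I$ and $\cT=\Fac(\tr_\cT\Pi)$.
Now apply this to the $\Bbbk$-dual torsion pair, using $\Pi\cong\Pi^{\mathrm{op}}$ and the fact that $\Hom_\Bbbk(\Pi,\Bbbk)$ is free of rank one.
We obtain $\cF=\Sub(\Pi/\tr_\cT\Pi)$.

Take the torsion pair generated by $D$.
Then $\Pi/D\in\cF$, so $\tr_\cT\Pi=D$.
Hence $\tr_\cT M=\tr_DM$, and $M/\tr_DM$ embeds in a sum of copies of $\Pi/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By \eqref{eq:RT} and Lemma~\ref{lem:afg}, the right side contains every $D_\mu^b$.
So it contains $\cT_\mu$.

Conversely, let $M$ belong to the right side, and let $\delta>0$.
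Choose $n\geq1/\delta$ and $w\in\Sym_n$ such that $g_i=f_{\gamma_w}^{i/n}$ satisfies $|g_i-f_\mu^{i/n}|\leq\delta$ for $0<i<n$.
Each $g_i$ is a zigzag with corners in $\frac1n\ZZ$.
By interleaving, $t^{3\delta}$ kills $M\otimes J_{g_i}$.
Regard $M$ also as a $\Pi$-module, by restriction.
Lemma~\ref{lem:presentation} shows that the natural maps
\begin{equation}\label{eq:restriction}
\Hom(D_{g_i},M)\to\Hom_\Pi(D_{g_i}^\Pi,M),\qquad M\otimes_\Pi J_{g_i}^\Pi\to M\otimes J_{g_i}
\end{equation}
are bijective, and that this holds for any $\Lambda$-module in place of $M$.
Let $D=\bigoplus_iD_{g_i}^\Pi\subseteq\Pi$, so that $\Pi/D=\bigoplus_iU_{g_i}^\Pi$.
By \eqref{eq:RT} for $\gamma_w$ and the first bijection, $\Hom_\Pi(D,\Pi/D)=0$.

Let $y\in\frac1n\ZZ\cap(0,1)$ and $z\in t^{3\delta}M(y)$.
By the second bijection, $z\otimes d=0$ in $M\otimes_\Pi J_{g_i}^\Pi$ for all $i$ and all $d\in J_{g_i}^\Pi(y)$.
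Tensor products commute with direct limits.
So these equations already hold for some finite-dimensional $\Pi$-submodule $M_0$ containing $z$.
By \eqref{eq:discretedual}, every morphism $M_0\to\Pi/D$ kills $z$.
Lemma~\ref{lem:discrete} gives $z\in\tr_DM_0$.
By the first bijection in \eqref{eq:restriction}, $z$ lies in the sum of the images of the morphisms $D_{g_i}\to M$.
Since $t^{2\delta}D_{g_i}$ lies in the image of a morphism from $D_\mu^{i/n}$, we get $t^{2\delta}z\in\tr_{I_\mu}M$.

Thus $t^{5\delta}$ kills $M/\tr_{I_\mu}M$ at each point of $\frac1n\ZZ\cap[0,1]$.
At an arbitrary point, the loop $t^{2\delta}$ factors through one of these.
So $t^{7\delta}$ kills $M/\tr_{I_\mu}M$.
As $\delta$ was arbitrary, $M\in\cT_\mu$.

It follows that $\cT_\mu$ is a torsion class closed under pure submodules.
As a torsion class, it is closed under direct limits.
Let $M$ be a product of modules in $\cT_\mu$, and let $g$ be a zigzag within $\delta$ of $f_\mu^a$.
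By \eqref{eq:fourterm}, the functor $-\otimes J_g$ commutes with products.
So $t^{3\delta}$ kills $M\otimes J_g$, and $t^{5\delta}$ kills $M\otimes J_\mu^a$.
Hence $M\in\cT_\mu$.
The last assertion follows from Lemma~\ref{lem:afg}.
\end{proof}

\section{Permutons classify torsion classes}\label{sec:torsion}
We now show that, up to almost zero modules, the classes $\cT_\mu$ are the only torsion classes of the two kinds in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:torsion}
Let $\cT$ be either the torsion class of a torsion pair in $\cA$, or a torsion class in $\Mod\Lambda$ closed under pure submodules.
Then $\langle\cT\rangle=\cT_\mu$ for a unique permuton $\mu$.
Consequently, $\mu\mapsto\cT_\mu\cap\cA$ and $\mu\mapsto\cT_\mu$ are bijections onto the sets {\rm(4)} and {\rm(5)} of Theorem~\ref{thm:main}.
\end{theorem}

The permuton is read off from the torsion submodules of the $P_a$, or of larger injective versions of them.
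We begin with two lemmas.

\begin{lemma}\label{lem:recognition}
Let $\cX$ be a class of modules.
Suppose that for each $a$ there is $f_a\in\cB_a$ such that $D_{f_a}\in\langle\cX\rangle$ and $X\otimes J_{f_a}\approx0$ for all $X\in\cX$.
Then $\langle\cX\rangle=\cT_\mu$ for some permuton $\mu$.
\end{lemma}
\begin{proof}
We have $M\otimes J_{f_a}\approx0$ for all $M\in\langle\cX\rangle$, in particular for $M=D_{f_b}$.
By Lemma~\ref{lem:afg}, the set $\{f_a\}$ is rigid.
By Theorem~\ref{thm:rigid}, there is $\mu$ with $f_a=f_\mu^a$ for all $a$.
Now $\cT_\mu\subseteq\langle\cX\rangle$ by hypothesis, and $\langle\cX\rangle\subseteq\cT_\mu$ by Theorem~\ref{thm:key}.
\end{proof}

\begin{lemma}\label{lem:recognitionA}
Let $\cX\subseteq\cA$, and suppose that $\Hom(X,P_a/\tr_\cX P_a)\approx0$ for all $X\in\cX$ and all $a$.
Then $\langle\cX\rangle=\cT_\mu$ for some permuton $\mu$.
\end{lemma}
\begin{proof}
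Apply Lemma~\ref{lem:submodules} to $\tr_\cX P_a$, obtaining $f_a$.
Then $D_{f_a}\in\langle\cX\rangle$, and $\Hom(X,U_{f_a})\approx0$ for $X\in\cX$.
Now use Lemmas~\ref{lem:afg} and~\ref{lem:recognition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
For a torsion pair in $\cA$, the existence of $\mu$ follows from Lemma~\ref{lem:recognitionA}.

Let $\cT$ be a torsion class in $\Mod\Lambda$ closed under pure submodules.
Fix $a$, let $Q=S(u_a,v_a;E)$, and let $N=\tr_\cT Q$.
This submodule is stable under all endomorphisms of $Q$, so Lemma~\ref{lem:submodules} gives a function $f\in\cB_a$.
We verify the hypotheses of Lemma~\ref{lem:recognition}.

The module $\m S(f,v_a;E)=\m N$ is the sum of the images of the morphisms $t^\e:N\to N$, so it lies in $\cT$.
The inclusion $R\subseteq E$ is pure.
Indeed, finitely presented $R$-modules are sums of modules $R/(t^c)$, and $t^cE\cap R=R[t^{1-c}]=t^cR$.
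So this inclusion is a direct limit of split monomorphisms.
The functor $V\mapsto\m S(f,v_a;V)$ commutes with direct limits.
Therefore $\m D_f$ is a pure submodule of $\m S(f,v_a;E)$.
Hence $\m D_f\in\cT$ and $D_f\in\langle\cT\rangle$.

Let $X\in\cT$.
Then $\Hom(X,Q/N)=0$.
By Lemma~\ref{lem:submodules} and \eqref{eq:adjunction}, $\Hom_R(X\otimes J_f,E)$ is almost zero.
It is then zero, because $E$ has no nonzero almost zero submodule.
If some $z\in X\otimes J_f$ had $t^\e z\neq0$ with $\e>0$, the nonzero map $Rz\to R/(t^\e)\cong t^{1-\e}R\subseteq E$ would extend to $X\otimes J_f$.
So $X\otimes J_f\approx0$, as required.

For uniqueness, suppose $\cT_\mu=\cT_\nu$.
Then $\Hom(D_\mu^a,U_\nu^a)=0$, so $D_\mu^a\subseteq D_\nu^a$ for all $a$.
By symmetry, $\mu=\nu$.

If $\cT$ contains the almost zero modules, it equals $\langle\cT\rangle\cap\cA$ in the first case and $\langle\cT\rangle$ in the second.
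Conversely, $\cT_\mu$ belongs to the set (5) by Theorem~\ref{thm:key}.
Its torsion pair restricts to $\cA$ by Lemma~\ref{lem:afg}, and $\langle\cT_\mu\cap\cA\rangle=\cT_\mu$.
This gives the two bijections.
\end{proof}

\section{Permuton ideals account for all $\tau$-rigid modules}\label{sec:taurigid}
The rigid sets of Section~\ref{sec:rigid} consist of decorous modules by definition.
Here we remove that restriction.
Over a finite-dimensional algebra, $X$ is $\tau$-rigid if and only if $\Ext^1(X,\Fac X)=0$ \cite{AS}.
It is support $\tau$-tilting if and only if, in addition, every Ext-projective of $\Fac X$ lies in $\operatorname{add}X$ \cite{AIR}.
We take these characterizations as definitions.
For a class $\cT$, put
\[\cP(\cT)=\{X\in\cT\cap\cA\mid\Ext^1(X,M)\approx0\text{ for all }M\in\cT\}.\]

\begin{definition}
A class $\cX\subseteq\cA$ is \emph{$\tau$-rigid} if $\Ext^1(X,M)\approx0$ for all $X\in\cX$ and $M\in\Gen\cX$.
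A module $X$ is $\tau$-rigid if $\{X\}$ is.
The class $\cX$ is a \emph{support $\tau$-tilting subcategory} if $\cX=\cP(\langle\cX\rangle)$.
\end{definition}

\begin{theorem}\label{thm:extproj}
Let $\mu$ be a permuton and $X\in\cA$. The following are equivalent.
\begin{enumerate}
\item $X\in\cP(\cT_\mu)$.
\item For each $\e>0$, the morphism $t^\e\id_X$ factors through a finite direct sum of modules $D_\mu^a$.
\item For each $\e>0$, the module $X$ is $\e$-interleaved with such a sum.
\end{enumerate}
\end{theorem}
\begin{proof}
We drop the subscript $\mu$ from $D_\mu^a$, $J_\mu^a$ and $f_\mu^a$.
Clearly (3) implies (2).

\emph{{\rm(2)} implies {\rm(1)}.}
Condition (2) gives $X\in\cT_\mu$, and reduces the assertion about $\Ext^1$ to the case $X=D^a$.
Let $M\in\cT_\mu$, and let $g$ be a zigzag within $\delta$ of $f^a$.
By \eqref{eq:fourterm}, $\Ext^1(D_g,M)$ embeds in $M\otimes J_g$, which is killed by $t^{3\delta}$.
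So $t^{5\delta}$ kills $\Ext^1(D^a,M)$, for every $\delta>0$.

\emph{{\rm(1)} implies {\rm(2)}.}
Let $Y$ be the direct sum of one copy of $D^a$ for each $a$ and each morphism $D^a\to X$.
Let $X'$ and $K$ be the image and kernel of the natural map $Y\to X$.
Then $\m X\subseteq X'$.
For a zigzag $g$ within $\delta$ of $f^a$, the snake lemma and \eqref{eq:fourterm} give an exact sequence
\[\Hom(D_g,Y)\to\Hom(D_g,X')\to K\otimes J_g\to Y\otimes J_g.\]
The first map is onto when $D_g$ is replaced by $D^a$, so its cokernel is killed by $t^{2\delta}$.
The last term is killed by $t^{3\delta}$.
Hence $t^{7\delta}$ kills $K\otimes J^a$.
By Theorem~\ref{thm:key}, $K\in\cT_\mu$, and so $\Ext^1(X,K)\approx0$.
Therefore $t^{2\e}:X\to X'$ lifts to a morphism $\rho:X\to Y$.
Since $X\in\cA$, the image of $t^\e\rho$ lies in a finite subsum of $Y$.

\emph{{\rm(2)} implies {\rm(3)}.}
We first determine the morphisms $D^a\to D^b$.
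For $s\geq|a-b|$, let $\iota^s:D^a\to D^b$ be the morphism $e_{x,\ell}\mapsto e_{x,\ell+s}$.
These morphisms compose by adding exponents, vanish for $s\geq1$, and equal $t^s$ when $a=b$.
If $(s,B)$ is admissible, then $B$ is a component of $\{v_b-f^a>s\}$.
The function $v_b-f^a$ is weakly increasing up to $1-b$ and weakly decreasing afterwards.
So $B$ is this whole set, and it contains $1-b$.
Admissibility at $1-b$ gives $1\leq1-|a-b|+s$, and hence $\phi_{s,B}=\iota^s$.
By Theorem~\ref{thm:hom}, $\Hom(D^a,D^b)=R\iota^{|a-b|}$.
Thus every morphism is a unit times some $\iota^s$.

Fix $\eta\in(0,1)$.
Call a module $K$ \emph{$\e$-split} if $t^\e\id_K$ factors through a finite sum of modules $D^a$.
Call $D^a$ \emph{large} if $t^{\eta/2}D^a\neq0$.
We split off large summands one at a time.

\emph{Step 1. Suppose $K$ is $\e$-split, $0<\e\leq\eta/8$, and $t^\eta K\neq0$.
Then, for some $\delta\leq8\e/\eta$, the module $K$ is $\delta$-interleaved with $D^a\oplus K'$, where $D^a$ is large and $K'$ is $(\e+\delta)$-split.}

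Write $t^\e\id_K=\sum_i\sigma_i\rho_i$ with $\rho_i:K\to D^{a_i}$ and $\sigma_i:D^{a_i}\to K$.
Let $k=\lfloor\eta/(2\e)\rfloor$, so that $k-1\geq\eta/(4\e)$.
Since $t^{\eta/2}(\sum_i\sigma_i\rho_i)^k\neq0$, some product
\[t^{\eta/2}\sigma_{i_k}(\rho_{i_k}\sigma_{i_{k-1}})\cdots(\rho_{i_2}\sigma_{i_1})\rho_{i_1}\]
is nonzero.
All the modules $D^{a_i}$ through which it passes are large.
The exponents of the $k-1$ bracketed factors add up to less than $1$.
So one factor $\rho_i\sigma_j$ is a unit times $\iota^s$ with $s\leq4\e/\eta$.
Put $a=a_j$, $\sigma=\sigma_j$ and $\delta=2s$.
Composing $\rho_i$ with a unit multiple of $\iota^s:D^{a_i}\to D^a$, we obtain $\rho:K\to D^a$ with $\rho\sigma=t^\delta$.
Let $K'=\ker\rho$.
The morphisms
\[(\rho,\ t^\delta-\sigma\rho):K\to D^a\oplus K',\qquad(\sigma,\ \text{inclusion}):D^a\oplus K'\to K\]
form a $\delta$-interleaving.
In particular $t^\delta\id_{K'}$ factors through $K$, so $K'$ is $(\e+\delta)$-split.

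\emph{Step 2. There is a number $L$, depending only on $X$ and $\eta$, with the following property.
If $Y$ is a sum of $k$ large modules and $t^{\eta/8}\id_Y$ factors through $X$, then $k\leq L$.}

Choose a submodule of $X$ with $G<\infty$ generators which contains $t^{\eta/8}X$.
Choose a finite set $Z\subset(0,1)$ such that every point is within $\eta/16$ of $Z$.
Then $t^{\eta/4}Y$ lies in a submodule of $Y$ with $G$ generators.
Each $P_x(z)$ is a cyclic $R$-module.
So for $z\in Z$, the finitely generated $R$-module $t^{\eta/4}Y(z)$ can be generated by $G$ elements.
Hence at most $G$ of the summands $D^a$ of $Y$ have $t^{\eta/4}D^a(z)\neq0$.
Since $v_a-f^a$ is $2$-Lipschitz, each large summand has this property for some $z\in Z$.
We may take $L=G|Z|$.

\emph{Step 3.}
Choose $\e>0$ with $(1+8/\eta)^{L+1}\e\leq\eta/8$, and apply Step 1 repeatedly, starting from $K_0=X$.
After $k$ applications, $X$ is $\theta_k$-interleaved with $Y_k\oplus K_k$.
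Here $Y_k$ is a sum of $k$ large modules, $K_k$ is $(\e+\theta_k)$-split, and $\e+\theta_k\leq(1+8/\eta)^k\e$.
By Step 2 we cannot reach $k=L+1$.
So $t^\eta K_k=0$ for some $k\leq L$.
Then $Y_k\oplus K_k$ is $\eta$-interleaved with $Y_k$, and $X$ is $2\eta$-interleaved with $Y_k$.
\end{proof}

\begin{theorem}\label{thm:tautilting}
A class $\cX\subseteq\cA$ is $\tau$-rigid if and only if $\cX\subseteq\cP(\cT_\mu)$ for some permuton $\mu$.
The map $\mu\mapsto\cP(\cT_\mu)$ is a bijection from permutons to support $\tau$-tilting subcategories.
\end{theorem}
\begin{proof}
If $\cX\subseteq\cP(\cT_\mu)$, then $\Gen\cX\subseteq\cT_\mu$, so $\cX$ is $\tau$-rigid.

Conversely, let $\cX$ be $\tau$-rigid, let $X\in\cX$, and put $N=\tr_\cX P_a$.
Every morphism $X\to P_a$ has image in $N$.
So $\Hom(X,P_a/N)$ embeds in $\Ext^1(X,N)\approx0$.
By Lemma~\ref{lem:recognitionA}, $\langle\cX\rangle=\cT_\mu$ for some $\mu$.
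Each module in $\langle\cX\rangle$ is an extension of an almost zero module by a module in $\Gen\cX$.
Hence $\cX\subseteq\cP(\cT_\mu)$, with equality if $\cX$ is support $\tau$-tilting.

By Theorem~\ref{thm:extproj}, $\cP(\cT_\mu)$ contains every $D_\mu^a$, so $\langle\cP(\cT_\mu)\rangle=\cT_\mu$.
Thus $\cP(\cT_\mu)$ is support $\tau$-tilting, and it determines $\mu$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Weak order on permutons}\label{sec:weak}
Inclusion of permuton ideals gives the permuton Bruhat order of \cite[Section 9]{RT}.
Inclusion of torsion classes gives a different order, which we now study.

\begin{definition}
For permutons $\mu$ and $\nu$, write $\mu\preceq\nu$ if $x\mapsto C_\nu(x,b)-C_\mu(x,a)$ is quasiconvex for all $a,b\in(0,1)$.
\end{definition}

This is a single-crossing condition on conditional distribution functions.
It is a form of the ``more regression dependent'' ordering from statistics, whose connection with the weak order is classical \cite{YO,BCFS}, and we do not claim the order itself as new.
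The continuous weak order of \cite{GS} is a different lattice, whose elements are monotone paths in a cube of fixed dimension.
For the Demazure product of permutons, see \cite{Def,PT}.

Recall that the weak order on $\Sym_n$ is given by inclusion of the sets
\[\Inv(w)=\{(i,j)\mid i<j,\ w(i)>w(j)\}.\]
It is a lattice, and $\Inv(w\vee w')$ is the transitive closure of $\Inv(w)\cup\Inv(w')$.

\begin{theorem}\label{thm:weak}
We have $\mu\preceq\nu$ if and only if $\cT_\nu\subseteq\cT_\mu$.
The order $\preceq$ makes the set of permutons a complete lattice.
For each $n$, the map $w\mapsto\gamma_w$ embeds the weak order on $\Sym_n$ as a sublattice.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:key}, $\cT_\nu\subseteq\cT_\mu$ if and only if $\Hom(D_\nu^b,U_\mu^a)=0$ for all $a,b$.
By Corollary~\ref{cor:quasiconvex}, this says that $\mu\preceq\nu$.
The set (5) of Theorem~\ref{thm:main} is closed under arbitrary intersections, so we have a complete lattice.

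We now determine when $\gamma_w\preceq\nu$.
Call $(\frac{i-1}n,\frac in)$ the $i$th column.
Let $\varphi_b$ be the derivative of $C_\nu(\cdot,b)$, considered at the points of the columns where it exists.
It takes values in $[0,1]$.
The derivative $\psi_a$ of $C_{\gamma_w}(\cdot,a)$ equals $\min(1,\max(0,na-w(i)+1))$ on column $i$.
The relation $\gamma_w\preceq\nu$ fails exactly when there are $a$, $b$ and $x<y$ with $\varphi_b(x)>\psi_a(x)$ and $\varphi_b(y)<\psi_a(y)$.

Fix $b$, and let $x<y$ lie in columns $i\leq j$.
If $i=j$, a suitable $a$ exists if and only if $\varphi_b(x)>\varphi_b(y)$.
If $i<j$ and $w(i)<w(j)$, none exists, since $\psi_a(x)<1$ forces $\psi_a(y)=0$.
If $(i,j)\in\Inv(w)$, one exists if and only if $\varphi_b(x)>0$ and $\varphi_b(y)<1$; we may take $a=w(j)/n$.

Let $N(\nu)$ be the set of pairs $i<j$ such that, for each $b$, either $\varphi_b=0$ on column $i$ or $\varphi_b=1$ on column $j$.
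We have shown that $\gamma_w\preceq\nu$ if and only if each $\varphi_b$ is weakly increasing on each column and $\Inv(w)\subseteq N(\nu)$.
The first condition does not involve $w$.
For $\nu=\gamma_{w'}$ it holds, and $N(\nu)=\Inv(w')$.
So $w\mapsto\gamma_w$ is an order embedding.
The relation $N(\nu)$ is transitive for every $\nu$, so this embedding preserves joins.

Finally, the reflection $(x,y)\mapsto(x,1-y)$ replaces $C_\mu(x,a)$ by $x-C_\mu(x,1-a)$, and therefore reverses $\preceq$.
It preserves the set of the $\gamma_w$ and replaces each inversion set by its complement.
Hence the embedding also preserves meets.
\end{proof}

\section{The hypotheses are necessary}\label{sec:sharp}
We end by showing that the qualifications in our statements cannot be removed.

\begin{example}[Almost zero modules]
For each subset $A\subseteq(0,1)$, the almost zero modules supported in $A$ form a torsion class, in $\Mod\Lambda$ and in $\cA$, which is closed under submodules.
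It contains the simple module at $x$ if and only if $x\in A$.
This gives $2^{|\RR|}$ torsion classes, while there are only $|\RR|$ permutons.
Also, a simple module has no nonzero morphism to any $U_\mu^a$, even when $I_\mu=0$.
So $\cT_\mu$ cannot be replaced by $\Gen I_\mu$ in Theorem~\ref{thm:key}.
\end{example}

\begin{example}[Exact vanishing of $\Ext^1$]
Let $\mu$ be the uniform permuton and $D=D_\mu^{1/2}$, whose boundary function is constant.
Put $N_n=D/t^{1/n}D$, $N=\bigoplus_nN_n\in\Gen D$, and $\widehat N=\prod_nN_n$.
A path of length $r>0$ acts as zero on $N_n$ for $n\geq1/r$, and hence on $\widehat N/N$.
So there is a morphism $D\to\widehat N/N$ which sends $e_{1/2}$ to the class of $(e_{1/2})_n$ and all other $e_x$ to $0$.

Suppose it lifts to $(\phi_n)_n:D\to\widehat N$.
By Theorem~\ref{thm:hom}, the coefficient $c_n$ of $e_x$ in $\phi_n(e_x)$ does not depend on $x$.
Taking $x=\frac12$ gives $c_n=1$ for large $n$, and taking $x=\frac13$ gives $c_n=0$ for large $n$.
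This contradiction shows that $\Ext^1(D,N)\neq0$.
Thus, if exact vanishing were required in Section~\ref{sec:taurigid}, permuton ideals would not all be $\tau$-rigid.
\end{example}

The last proof adapts the argument that the spherical completion of a non-spherically complete field has no nonzero continuous functional; see \cite{vR}.

\begin{proposition}
The torsion class $\cT=\{M\mid\Hom(M,P_b)=0\text{ for all }b\}$ contains the almost zero modules and is not of the form $\cT_\mu$.
\end{proposition}
\begin{proof}
We first show that $\Hom_R(E,R)=0$.
Suppose $\phi:E\to R$ is nonzero, and let $d=\inf\{s\mid t^s\in\phi(E)\}<1$.
Choose $0=s_0<s_1<\cdots$ with limit less than $1-d$, and choose $y_n\in E$ with $\phi(y_n)=t^{d+s_n-s_{n-1}}$ for $n\geq1$.
Put $z_k=\sum_{n=1}^kt^{s_{n-1}}y_n$.
The rule $t^{1-s_k}\mapsto t^{1-s_k}z_k$ defines a homomorphism from the ideal $\bigcup_kt^{1-s_k}R$ to $E$.
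By injectivity, there is $z\in E$ with $z-z_k\in E[t^{1-s_k}]=t^{s_k}E$ for all $k$.
Then
\[\phi(z)-\sum_{n=1}^kt^{d+s_n}\in t^{d+s_k}R\qquad\text{for all }k.\]
So $\phi(z)$ has infinitely many nonzero coefficients, which is impossible in $R$.

Let $Q=S(u_a,v_a;E)$.
We have $P_b=U_{v_b}$ and $J_{v_b}=P_{1-b}$, so \eqref{eq:adjunction} gives $\Hom(Q,P_b)=\Hom_R(Q(1-b),R)$.
This vanishes, since $Q(1-b)$ has the form $E[t^c]=t^{1-c}E$.
Thus $Q\in\cT$.
As in the proof of Theorem~\ref{thm:torsion}, $P_a$ is a pure submodule of $Q$.
Since $P_a\notin\cT$, the class $\cT$ is not closed under pure submodules, whereas every $\cT_\mu$ is.
Finally, $\cT$ contains the almost zero modules because $P_b$ has no nonzero almost zero submodule.
\end{proof}

\begin{thebibliography}{HKMRS13}

\bibitem[AIR14]{AIR}
T.~Adachi, O.~Iyama, and I.~Reiten.
$\tau$-tilting theory.
\emph{Compos. Math.}, 150:415--452, 2014.

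\bibitem[AS81]{AS}
M.~Auslander and S.~O. Smal{\o}.
Almost split sequences in subcategories.
\emph{J. Algebra}, 69:426--454, 1981.

\bibitem[BCFS90]{BCFS}
H.~W. Block, D.~Chhetry, Z.~Fang, and A.~R. Sampson.
Partial orders on permutations and dependence orderings on bivariate empirical distributions.
\emph{Ann. Statist.}, 18:1840--1850, 1990.

\bibitem[BP21]{BP}
N.~Berkouk and F.~Petit.
Ephemeral persistence modules and distance comparison.
\emph{Algebr. Geom. Topol.}, 21:247--277, 2021.

\bibitem[Def25]{Def}
C.~Defant.
Permutons from Demazure products.
arXiv:2505.15630, 2025.

\bibitem[DX18]{DX}
T.~K. Dey and C.~Xin.
Computing bottleneck distance for 2-D interval decomposable modules.
In \emph{34th International Symposium on Computational Geometry}, 2018.

\bibitem[GR03]{GR}
O.~Gabber and L.~Ramero.
\emph{Almost Ring Theory}.
Lecture Notes in Mathematics 1800. Springer, 2003.

\bibitem[GS18]{GS}
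M.~J. Gouveia and L.~Santocanale.
The continuous weak order.
arXiv:1812.02329, 2018.

\bibitem[HKMRS13]{HK}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath, and R.~M. Sampaio.
Limits of permutation sequences.
\emph{J. Combin. Theory Ser. B}, 103:93--113, 2013.

\bibitem[IRRT18]{IRRT}
O.~Iyama, N.~Reading, I.~Reiten, and H.~Thomas.
Lattice structure of Weyl groups via representation theory of preprojective algebras.
\emph{Compos. Math.}, 154:1269--1305, 2018.

\bibitem[KZ25]{KZ}
T.~Kuwagaki and B.~Zhang.
Almost mathematics, persistence module, and Tamarkin category.
arXiv:2503.15933, 2025.

\bibitem[LLZ26]{LLZ}
H.~Liu, Z.~Liu, and S.~Zhu.
Tilting theory on continuous quivers (I) maximal rigid and tilting subcategories.
arXiv:2610.31689, 2026.

\bibitem[Miz14]{Miz}
Y.~Mizuno.
Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type.
\emph{Math. Z.}, 277:665--690, 2014.

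\bibitem[PT26]{PT}
S.~Presniakov and A.~Tiskin.
Geodesics in the continuous Hecke monoid.
arXiv:2610.26700, 2026.

\bibitem[RT25]{RT}
J.~D. Rock and H.~Thomas.
Preprojective categories of type $A$.
arXiv:2512.09618, 2025.

\bibitem[vR78]{vR}
A.~C.~M. van Rooij.
\emph{Non-Archimedean Functional Analysis}.
Marcel Dekker, 1978.

\bibitem[YO69]{YO}
T.~Yanagimoto and M.~Okamoto.
Partial orderings of permutations and monotonicity of a rank correlation statistic.
\emph{Ann. Inst. Statist. Math.}, 21:489--506, 1969.

\end{thebibliography}
\end{document}
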